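\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\supp{\operatorname{supp}}

\begin{document}
\title[Sheffer polynomials]{On the zero attractor of the Sheffer polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearly scaled zeros of the polynomials generated by
$A(t)e^{yD(t)}$, where $D'$ is meromorphic in the plane and $A$ has isolated
singularities. Barring an explicit resonance, the zeros have a limit
distribution, and we find their attractor when the singularities are poles or
powers. This contains the known results on Euler and Appell polynomials and
settles the case of binomial type with polynomial $D$. We give necessary and
sufficient conditions for a limit distribution in the case of resonant poles,
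and for all Appell polynomials with an analytic generating function.
\end{abstract}

\maketitle

\section{Introduction}

In 1924 Szeg\H{o} \cite{Sz} showed that the zeros of the $n$-th Maclaurin
polynomial of the exponential function, after division by $n$, gather on the
curve $|ze^{1-z}|=1$, $|z|\le1$. Goh and Boyer \cite{GB} found the
corresponding picture for the Euler polynomials. The scaled zeros approach two
rotated arcs of Szeg\H{o}'s curve and a real interval, and on each piece they
are uniformly distributed after a conformal change of variable. As a next step
they proposed the polynomials of binomial type, generated by $e^{yD(t)}$ with
$D$ a polynomial.

All of these are \emph{Sheffer polynomials}, defined by
\begin{equation}\label{gen}
A(t)e^{yD(t)}=\sum_{n\ge0}p_n(y)t^n .
\end{equation}
Here $A$ and $D$ are holomorphic at the origin, $A(0)\ne0$, $D(0)=0$ and
$D'(0)\neq0$. By rescaling $y$ we take $D'(0)=1$. The Appell polynomials are
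the case $D(t)=t$, and binomial type is the case $A=1$.

The most general earlier result that we know is due to Boyer and Goh
\cite{BG}. They found the attractor and the density when $D(t)=t$ and $1/A$ is
an entire function with at least one zero. Barbero, Salas and Villase\~nor
\cite{BSV} gave full asymptotic expansions in the same setting; for the
Bernoulli polynomials see also \cite{Ma}. For nonlinear $D$, the results we
know concern particular families whose zeros lie on a line
\cite{CFKT,DV,JKM,St}.

\medskip
We call a compact set $K$ the \emph{zero attractor} of $p_n(nx)$ if, for each
$\varepsilon>0$ and all large $n$,

\smallskip
a) every zero of $p_n(nx)$ is within $\varepsilon$ of $K$, and

b) every point of $K$ is within $\varepsilon$ of a zero of $p_n(nx)$.

\smallskip\noindent
This is the Hausdorff convergence used in \cite{BG}. We write $\mu_n$ for the
probability measure that gives mass $1/n$ to each zero of $p_n(nx)$, counted
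with multiplicity. Most of the paper is under the following hypothesis.

\medskip\noindent
\textbf{(H)} \emph{$D'$ is meromorphic in $\C$, with set of poles $P$. There is
a set $\Sigma\subset\C\setminus(P\cup\{0\})$ without finite accumulation points
such that $A$ continues analytically along every path that starts at $0$ and
afterwards avoids $P\cup\Sigma\cup\{0\}$.}

\medskip\noindent
Both $A$ and $D$ may be multivalued. A point $a\in\Sigma$ is of \emph{power
type} if each branch of $A$ near $a$ has the form $(1-t/a)^{-m}\tilde A(t)$,
with $m\in\C$ and $\tilde A$ holomorphic and nonzero at $a$. Two distinct points
$a,b\in\Sigma$ \emph{resonate} if $|a|=|b|$ and some value of $D$ at $a$ equals
some value of $D$ at $b$. There is no resonance for Appell polynomials. For
binomial type, and for the Laguerre, Charlier and Meixner families, $\Sigma$ is
empty.

Cauchy's formula on a small circle gives
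\begin{equation}\label{cauchy}
p_n(nx)=\frac1{2\pi i}\oint A(t)\,\phi_x(t)^{-n}\,\frac{dt}{t},
\qquad \phi_x(t)=te^{-xD(t)} .
\end{equation}
There may be infinitely many saddle points, on infinitely many sheets, and the
difficulty is to decide which of them matter. We use instead the radius $R(x)$
of the largest disc on which $\phi_x$ can be inverted with $A$ and $D$ staying
regular, and the measure $\mu=-\frac1{2\pi}\Delta\log R$.

Assume (H) and no resonance. If all points of $\Sigma$ are of power type, the
zero attractor is the support of $\mu$ together with explicit isolated points
(Theorem \ref{attractor}), and $\mu_n\to\mu$. The convergence of $\mu_n$
persists for isolated singularities of any kind at which $D'\ne0$ (Theorem
\ref{density}). For binomial type this needs only that $D'$ be meromorphic,
which answers the question in \cite{GB}. Theorem \ref{resonant} decides exactly
when $\mu_n$ converges if poles do resonate. Theorem \ref{appell} does the same
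for all Appell polynomials, without (H). Section \ref{examples} shows that the
conclusions fail for Sheffer polynomials in general.

The principle that zeros collect where two exponential terms balance is used in
\cite{BG}, following Sokal \cite{So}. Harmonicity of the limit potential is used
to exclude stray zeros, in another problem, in \cite{HS}. Our main new tool is
Proposition \ref{bounded}, which shows that for almost every $x$ nothing is
contributed from infinity. It was suggested by Struwe's monotonicity trick
\cite{Str}.

\section{A Generalization of the Szeg\H{o} Domain}

The first three propositions do not use (H). Let $t=T(x,z)$ be the inverse of
$z=\phi_x(t)$ near the origin, and put
\[
G(x,z)=D(T(x,z)),\qquad B(x,z)=A(T(x,z)).
\]
Then $T=ze^{xG}$. We also put
\begin{equation}\label{F}
F=B\,\frac{zT_z}{T}=B\,(1+xzG_z)=\frac{A(T)}{1-xTD'(T)} .
\end{equation}
Let $R_0(x)$ be the radius of convergence of $G(x,\cdot)$. Let $R(x)$ be the
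smaller of $R_0(x)$ and the radius of convergence of $B(x,\cdot)$. Set
\[
U=-\log R,\qquad U_0=-\log R_0,\qquad u_n(x)=\frac1n\log|p_n(nx)| .
\]
When $D(t)=t$ and $x\neq0$, we have $R_0(x)=1/(e|x|)$, and $xT$ maps the disc
$|z|<R_0(x)$ conformally onto the interior of Szeg\H{o}'s curve.

\begin{proposition}\label{subh}
The set $\mathcal H=\{(x,z):|z|<R(x)\}$ is open, $G$, $B$ and $F$ are
holomorphic on it, and each of $U$, $U_0$ is subharmonic in $\C$ or identically
$-\infty$. For all $x_0$ and $x$,
\begin{equation}\label{lagrange}
p_n(nx)=[w^n]\,F(x_0,w)\,e^{n(x-x_0)G(x_0,w)} .
\end{equation}
In particular $F(x,z)=\sum_n p_n(nx)z^n$ and $\limsup u_n\le U$.
\end{proposition}

\begin{proof}
For small $w$ we have $\phi_x(T(x_0,w))=\Phi_x(w)$, where
\[
\Phi_x(w)=we^{-(x-x_0)G(x_0,w)} .
\]
Let $r<r'<R(x_0)$. For $x$ near $x_0$, the map $\Phi_x$ is close to the identity
on $|w|\le r'$. By Rouch\'e's theorem it has an inverse $w(x,z)$, holomorphic
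for $x$ near $x_0$ and $|z|<r$. The formulas
\begin{equation}\label{transport}
G(x,z)=G(x_0,w(x,z)),\qquad B(x,z)=B(x_0,w(x,z))
\end{equation}
hold for small $z$, and so continue $G$ and $B$ to $|z|<r$. Hence $\mathcal H$
is open, $G,B,F$ are holomorphic there, and $U$ is upper semicontinuous.

Let $g_n(x)$ and $b_n(x)$ be the Taylor coefficients of $G$ and $B$ in $z$. The
functions $\frac1n\log\max(|g_n|,|b_n|)$ satisfy the sub-mean value inequality.
They are locally uniformly bounded above by Cauchy's estimates, and their upper
limit is $U$. By Fatou's lemma $U$ satisfies the sub-mean value inequality too.
Taking $A=1$ gives the statement for $U_0$. Finally, \eqref{lagrange} is
\eqref{cauchy} after the substitution $t=T(x_0,w)$.
\end{proof}

\begin{proposition}\label{disc}
The zeros of the polynomials $p_n(nx)$ lie in a fixed disc, and
$U\not\equiv-\infty$.
\end{proposition}

\begin{proof}
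Put $\epsilon=1/x$ and $t=\epsilon\tau$ in \eqref{cauchy}. For large $x$,
\[
p_n(nx)=\frac{x^n}{2\pi i}\oint_{|\tau|=1}A(\epsilon\tau)
\left(\frac{e^{D(\epsilon\tau)/\epsilon}}{\tau}\right)^n\frac{d\tau}\tau .
\]
The expression in parentheses is holomorphic in $(\epsilon,\tau)$ and equals
$e^\tau/\tau$ at $\epsilon=0$. On the unit circle $|e^\tau/\tau|$ is largest
only at $\tau=1$, which is a simple saddle point. The saddle point method gives,
uniformly for small $\epsilon$,
\[
p_n(nx)=\frac{x^ne^{nh(\epsilon)}}{\sqrt{2\pi n}}\bigl(k(\epsilon)+O(1/n)\bigr),
\]
where $h$ and $k$ are holomorphic and $k(0)=A(0)\ne0$. Both claims follow, the
second because $U\ge\limsup u_n$.
\end{proof}

We may therefore define the positive measure $\mu=\frac1{2\pi}\Delta U$.

\begin{proposition}\label{bounded}
Suppose that $\int_{|y-x_0|<1}|y-x_0|^{-1}\,d\mu(y)<\infty$. Then
$R(x_0)<\infty$, and $G(x_0,\cdot)$ and $T(x_0,\cdot)$ are bounded in the disc
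$|z|<R(x_0)$.
\end{proposition}

\begin{proof}
Near $x_0$, the function $U$ is the sum of
$\int_{|y-x_0|<1}\log|x-y|\,d\mu(y)$ and a harmonic function. So $U(x_0)$ is
finite. Since $\log|x-y|-\log|x_0-y|\le|x-x_0|/|x_0-y|$, there are $L,\delta>0$
such that
\begin{equation}\label{lip}
R(x)\ge R(x_0)e^{-L|x-x_0|}\qquad(|x-x_0|\le\delta).
\end{equation}
Choose $\rho>0$ so that the compact set $\{|x-x_0|\le\delta,\ |z|\le\rho\}$ lies
in $\mathcal H$, and let $M$ bound $|G|$ on it.

Let $|w|<R(x_0)$ and $g=G(x_0,w)$, and suppose that $|g|>L$. By \eqref{lip} the
path
\[
(x,z)=(x_0+s/g,\ we^{-s}),\qquad 0\le s\le\delta|g|,
\]
stays in $\mathcal H$. On this path $z=\Phi_x(w)$. Hence $G(x,z)=g$ for small
$s$ by \eqref{transport}, and then for all $s$ by analyticity. If
$R(x_0)e^{-\delta|g|}\le\rho$, the end point of the path lies in the compact set
above, and $|g|\le M$. In all cases
\[
|g|\le\max\{L,\ M,\ \delta^{-1}\log(R(x_0)/\rho)\}.
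\]
Thus $G(x_0,\cdot)$ is bounded, and so is $T=ze^{x_0G}$.
\end{proof}

Call $x$ \emph{tame} if $x\ne0$, $R(x)<\infty$, and $T(x,\cdot)$ is bounded in
$|z|<R(x)$. By Proposition \ref{bounded} and Fubini's theorem, almost every
point is tame. So is every nonzero point outside $\supp\mu$. A \emph{singular
point} for $x$ is a point of the circle $|z|=R(x)$ across which $G(x,\cdot)$ or
$B(x,\cdot)$ cannot be continued.

\begin{proposition}\label{boundary}
Assume {\rm(H)}.

\noindent
{\rm(a)} If $x$ is tame, then $T(x,\cdot)$ extends continuously to the circle
$|z|=R(x)$, with values outside $P\cup\{0\}$. The singular points form a finite
nonempty set. A point $z_0$ of the circle, with $t_0=T(x,z_0)$, is singular for
$G$ exactly when $xt_0D'(t_0)=1$; we then call it a \emph{saddle}. At every
other singular point, $t_0\in\Sigma$.

\noindent
{\rm(b)} If $D'$ is rational, then $R(x)<\infty$ for all $x\ne0$, and at most
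one nonzero $x$ fails to be tame.
\end{proposition}

\begin{proof}
Fix $x\ne0$. The identity $G_z=D'(T)T_z$ holds between meromorphic functions in
$|z|<R_0(x)$. Its right side would have a pole wherever $T\in P$, so $T$ omits
$P$. Also $T=ze^{xG}$ vanishes only at $z=0$, and
\begin{equation}\label{ode}
\bigl(1-xTD'(T)\bigr)\,zT_z=T .
\end{equation}
Hence $T_z\neq0$, and $T$ omits the zeros of $1-xtD'(t)$. In particular, in
$|z|<R(x)$ the functions $G$ and $B$ are locally compositions of $T$ with
holomorphic branches of $D$ and $A$.

We prove (a). Give $Y=\C\setminus(P\cup\{0\})$ the length metric $|\omega|$,
where
\[
\omega=\bigl(1/t-xD'(t)\bigr)\,dt .
\]
This metric induces the usual topology. Each point of $P\cup\{0\}$ is a pole of
$\omega$ and so lies at infinite distance. Therefore a Cauchy sequence of $Y$
that is bounded in $\C$ converges in $Y$. By \eqref{ode}, $T^*\omega=dz/z$. So
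$T$ is a Lipschitz map from the annulus $R(x)/2<|z|<R(x)$ into $Y$. Being
bounded, it extends continuously to the outer circle, with values in $Y$.

Let $z_0$ be on that circle and $t_0=T(x,z_0)$. For $z$ in the disc and near
$z_0$, we have $G=D(T)$ and $\phi_x(T)=z$ for one holomorphic branch of $D$ at
$t_0$. If $xt_0D'(t_0)=1$, then $T_z$ is unbounded near $z_0$ by \eqref{ode}, so
$G$ is singular. Otherwise $\phi_x'(t_0)\ne0$, and $T$ and $G$ continue across
$z_0$. So does $B$ if in addition $t_0\notin\Sigma$. Since $\phi_x(T)=z$, the
points of the circle near $z_0$, other than $z_0$, are mapped into a small
punctured neighborhood of $t_0$. They are therefore not singular. By compactness
there are finitely many singular points, and there is at least one by the
definition of $R(x)$.

We prove (b). Suppose $T(x,\cdot)$ were entire. It takes the value $0$ exactly
once, so by Picard's theorem, or because it is a polynomial, it omits no value.
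But it omits all zeros and poles of the nonconstant rational function
$1-xtD'(t)$, a contradiction. So $R(x)<\infty$. Next, $\omega$ has a pole at
infinity unless $xtD'(t)\to1$ as $t\to\infty$, which happens for at most one
$x$. When it has a pole there, infinity is at infinite distance, and the
Lipschitz map $T$ is bounded.
\end{proof}

\section{A Decomposition for the Sheffer Polynomial}

In this section we assume (H), and we write $\Theta(t)=tD'(t)$. Call a tame
point $x$ \emph{ordinary} if at each of its saddles we have $\Theta'(t_0)\ne0$
and $t_0\notin\Sigma$. Since $x=1/\Theta(t_0)$ at a saddle and $\Theta'(0)=1$,
all but countably many tame points are ordinary.

Let $x_0$ be ordinary, with singular points $z_1,\dots,z_s$. Put
$t_j=T(x_0,z_j)$, and let $D_j$ and $A_j$ be the corresponding branches near
$t_j$. If $z_j$ is a saddle, let $t_j(x)$ be the root of $x\Theta(t)=1$ near
$t_j$. Otherwise let $t_j(x)=t_j\in\Sigma$. Define
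\[
d_j(x)=D_j(t_j(x)),\qquad z_j(x)=t_j(x)e^{-xd_j(x)} .
\]
In both cases differentiation gives
\begin{equation}\label{logder}
z_j'(x)/z_j(x)=-d_j(x).
\end{equation}

\begin{proposition}\label{decomp}
There are a disc $N$ about $x_0$ and a number $R'>\max_j\sup_N|z_j(x)|$ with the
following properties. For $x\in N$, the functions $G$, $B$, $F$ continue to the
disc $|z|\le R'$ slit radially outwards from the points $z_j(x)$. Every $x\in N$
is ordinary, and
\begin{equation}\label{max}
U(x)=\max_j\bigl(-\log|z_j(x)|\bigr).
\end{equation}
Uniformly in $N$,
\begin{equation}\label{sum}
p_n(nx)=\sum_{j=1}^s\frac1{2\pi i}\int_{\gamma_j}\frac{F(x,z)}{z^{n+1}}\,dz
+O(R'^{-n}),
\end{equation}
where $\gamma_j$ is a loop around the $j$-th slit.
\end{proposition}

\begin{proof}
We first solve $te^{-xD_j(t)}=z$ near $(x_0,z_j)$. If $z_j$ is not a saddle, the
solution is holomorphic in $x$ and $1-z/z_j(x)$. If $z_j$ is a saddle, it is a
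simple one. Then $1-te^{-xD_j(t)}/z_j(x)$ is the square of a local coordinate at
$t_j(x)$ that depends holomorphically on $x$, and the solution is holomorphic in
$x$ and $(1-z/z_j(x))^{1/2}$. We take the principal square root, and choose the
sign of the coordinate so that the solution is $T(x_0,z)$ when $x=x_0$ and
$|z|<R(x_0)$. Composing with $D_j$ and $A_j$ gives local versions of $G$ and $B$
that are holomorphic off the slit. One of the two is singular at $z_j(x)$.

Let $W_j(\eta)=\{z_je^{u+iv}:|u|<\eta,\ |v|<\eta\}$. Take $\eta$ so small that
the boxes $W_j(2\eta)$ are disjoint and the local solutions are defined in them.
Take $R'$ between $R(x_0)$ and $R(x_0)e^\eta$, so close to $R(x_0)$ that
$G(x_0,\cdot)$ and $B(x_0,\cdot)$ are holomorphic near the compact starlike set
\[
C=\{|z|\le R'\}\setminus\bigcup_jW_j(\eta).
\]
For $x$ near $x_0$, the map $\Phi_x$ is close to the identity near $C$. So
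\eqref{transport} continues $G(x,\cdot)$ and $B(x,\cdot)$ to $C$. The set
$C\cap W_j(2\eta)$ is connected and misses the slit when $x$ is near $x_0$. On
it, this continuation agrees with the local one, by uniqueness in the implicit
function theorem and the identity theorem.

This gives the continuation to the slit disc, and shows that
$R(x)=\min_j|z_j(x)|$. The local forms show that $x$ is ordinary. Formula
\eqref{sum} is Cauchy's formula on the boundary of the slit disc.
\end{proof}

\begin{proposition}\label{asym}
Suppose that $s=1$, and that $z_1$ is a saddle or $t_1$ is of power type. Then,
uniformly in a disc $N$ about $x_0$,
\[
p_n(nx)=z_1(x)^{-n}\,n^{m-1}\bigl(c(x)+O(n^{-1/2})\bigr),
\]
with $c$ holomorphic and not identically zero. For a saddle, $m=1/2$ and
\begin{equation}\label{csaddle}
c(x)^2=\frac{A_1(t_1(x))^2}{2\pi x\,t_1(x)\,\Theta'(t_1(x))} .
\end{equation}
Otherwise $t_1=a\in\Sigma$, $A_1=(1-t/a)^{-m}\tilde A$, and
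\begin{equation}\label{cpole}
c(x)=\text{\rm const}\cdot\bigl(1-x\Theta(a)\bigr)^{m-1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi=1-z/z_1(x)$. At a saddle, as $t\to t_1(x)$,
\[
\xi\sim\frac{x\Theta'}{2t}\,(t-t_1(x))^2,\qquad
1-x\Theta(t)\sim-x\Theta'\cdot(t-t_1(x)).
\]
By \eqref{F}, $F$ is $\xi^{-1/2}$ times a holomorphic function of $x$ and
$\xi^{1/2}$. Its value at $\xi=0$ is $A_1(2xt\Theta')^{-1/2}$, taken at
$t=t_1(x)$.

At a point of power type, $\xi\sim(1-x\Theta(a))(1-t/a)$. So $F$ is $\xi^{-m}$
times a holomorphic function of $x$ and $\xi$, whose value at $\xi=0$ is a
nonzero constant multiple of $(1-x\Theta(a))^{m-1}$. Here
$m\ne0,-1,-2,\dots$, because $z_1$ is singular.

Now apply the transfer theorem \cite{FO}: if a function is holomorphic in a disc
$|\zeta|<1+\delta$ slit along $[1,1+\delta)$, and equals
$\kappa(1-\zeta)^{-m}+O(|1-\zeta|^{1/2-\Re m})$ there, then its $n$-th
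coefficient is $n^{m-1}(\kappa/\Gamma(m)+O(n^{-1/2}))$. The implied constant
depends only on $m$, $\delta$ and the assumed bounds, so the estimate is uniform
in $x$. In the saddle case $c\not\equiv0$ because $t_1(x)$ is not constant.
\end{proof}

The next lemma shows that only resonance can produce a permanent tie in
\eqref{max}.

\begin{lemma}\label{tie}
If $i\ne j$ and $|z_i(x)|=|z_j(x)|$ throughout $N$, then neither point is a
saddle, $t_i\neq t_j$, $|t_i|=|t_j|$ and $d_i=d_j$. In particular $t_i$ and $t_j$
resonate.
\end{lemma}

\begin{proof}
We have $z_i(x)=\lambda z_j(x)$ for a constant $\lambda\ne1$ of modulus one. By
\eqref{logder}, $d_i(x)=d_j(x)$, and hence $t_i(x)=\lambda t_j(x)$. The function
$t_j(x)$ is nonconstant exactly when $z_j$ is a saddle, so both points are
saddles or neither is. If both are, then $\Theta(\lambda t)=\Theta(t)$ on an
open set, and hence everywhere. Since $\Theta'(0)=1$, this forces $\lambda=1$, a
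contradiction.
\end{proof}

\section{The Zero Attractor}

In this section we assume (H), that every point of $\Sigma$ is of power type,
and that no two points of $\Sigma$ resonate. We first locate the accumulation
points of the zeros outside $\supp\mu$. That the support itself is filled with
accumulation points will come from the density calculation.

\begin{lemma}\label{off}
Let $\Omega$ be a component of $\C\setminus\supp\mu$. There are a number $m$ and
holomorphic functions $z_*$, $t_*$, $c$ on $\Omega$, with $z_*$ zero-free and
$c\not\equiv0$, such that
\begin{equation}\label{strong}
p_n(nx)\,z_*(x)^n\,n^{1-m}\longrightarrow c(x)
\end{equation}
locally uniformly in $\Omega$. One of the following holds.

\noindent
{\rm(a)} The function $t_*$ is a constant $a\in\Sigma$, and $c$ has no zeros.

\noindent
{\rm(b)} We have $x\Theta(t_*(x))=1$ in $\Omega$. The function $A(t_*(x))$, with
the branch $B(x,z_*(x))$ at ordinary points, extends holomorphically to $\Omega$
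and has the same zeros as $c$.
\end{lemma}

\begin{proof}
Every nonzero point of $\Omega$ is tame. So the set $\Omega^\circ$ of ordinary
points of $\Omega$ is open and has countable complement in $\Omega$. Hence it is
connected, as is its intersection with any disc in $\Omega$.

Let $x_0\in\Omega^\circ$. Each function $-\log|z_j(x)|-U(x)$ is harmonic near
$x_0$, is nonpositive by \eqref{max}, and vanishes at $x_0$. So it vanishes
identically, and Lemma \ref{tie} gives $s=1$. Thus each $x\in\Omega^\circ$ has a
single singular point $z_*(x)$, which depends holomorphically on $x$. Let $t_*$,
$d_*$, $m$, $c$ be the associated quantities. The exponent $m$, and whether
$z_*$ is a saddle, are locally constant and hence constant. By Proposition
\ref{asym}, \eqref{strong} holds locally uniformly on $\Omega^\circ$.

On a disc in $\Omega$ write $U=\Re H$ with $H$ holomorphic. At the ordinary
points of the disc $z_*e^H$ has modulus one, so it is constant. Therefore $z_*$
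extends to $\Omega$ without zeros. So do the identities $d_*=-z_*'/z_*$ and
$t_*=z_*e^{xd_*}$, which extend $d_*$ and $t_*$. Each point of $\Omega$ is the
center of arbitrarily small circles lying in $\Omega^\circ$. By the maximum
principle, $c$ extends to $\Omega$ and \eqref{strong} holds there.

Suppose that $z_*$ is not a saddle. Then $t_*=a\in\Sigma$, and \eqref{cpole}
gives
\[
(1-x\Theta(a))\,c'=-(m-1)\Theta(a)\,c\quad\text{in }\Omega .
\]
So $c$ can vanish only at $x_1=1/\Theta(a)$. Assume that $x_1\in\Omega$; it is
then tame. It has a saddle: otherwise it would be ordinary, and its singular
point, which lies over $a$, would be a saddle after all. Thus $U_0(x_1)=U(x_1)$.
But $U_0-U$ is subharmonic and nonpositive in $\Omega$, so it vanishes
identically. Then $G$ has a singular point, that is, a saddle, for every
$x\in\Omega^\circ$. This contradiction proves (a).

Suppose that $z_*$ is a saddle. The identity $d_*'=D'(t_*)t_*'$ holds between
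meromorphic functions on $\Omega$, so $t_*$ omits $P$. Hence $x\Theta(t_*)=1$ in
all of $\Omega$. It follows that $0\notin\Omega$, and by differentiation that
$\Theta'(t_*)\ne0$. Now \eqref{csaddle} shows that $A(t_*)$ is locally the
product of $c$ and a zero-free holomorphic function. This proves (b).
\end{proof}

Let $Z$ be the set of zeros of $A(t_*(x))$ in the components of type (b). It has
no accumulation point outside $\supp\mu$, and it is empty when $A=1$.

\begin{theorem}\label{attractor}
Assume {\rm(H)}, that all points of $\Sigma$ are of power type, and that no two
of them resonate. Then the zero attractor of $p_n(nx)$ exists and equals
\[
K=\supp\mu\ \cup\ Z .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{off} and Hurwitz's theorem, a compact set disjoint from $K$
contains no zeros for large $n$, and each neighborhood of a point of $Z$
contains a zero for all large $n$. Theorem \ref{density} below, whose proof does
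not use this section, gives $\mu_n\to\mu$. So each neighborhood of a point of
$\supp\mu$ also contains a zero for all large $n$. The zeros are uniformly
bounded by Proposition \ref{disc}. Hence the closed set $K$ is compact, and
conditions a) and b) follow.
\end{proof}

\section{Determination of the Density of Zeros}

We say that a power series $\sum f_kz^k$ with radius of convergence
$R\in(0,\infty)$ has \emph{Ostrowski gaps} if there are
$\varepsilon,\theta\in(0,1)$ and infinitely many $n$ for which
\begin{equation}\label{gaps}
|f_k|R^k\le\theta^n\qquad\bigl((1-\varepsilon)n\le k\le n\bigr).
\end{equation}
We prove three theorems.

\begin{theorem}\label{density}
Assume {\rm(H)}, that no two points of $\Sigma$ resonate, and that $D'(a)\ne0$
at each $a\in\Sigma$ that is not of power type. Then $\mu$ is a probability
measure and $\mu_n\to\mu$ weakly.

Near an ordinary point, $\mu$ is carried by finitely many analytic arcs. Each
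arc is mapped into the unit circle by one of the functions
$\zeta=z_i(x)/z_j(x)$, and on it
\begin{equation}\label{unif}
d\mu=\frac{|d\arg\zeta|}{2\pi}=\frac{|d_i(x)-d_j(x)|}{2\pi}\,|dx| .
\end{equation}
If $D'$ is rational, such arcs carry all of $\mu$ except for a possible atom at
the origin.
\end{theorem}

For the second theorem, suppose that the singularities of $A$ on $\Sigma$ are
poles. We speak of a \emph{cluster} when, in Proposition \ref{decomp}, $s\ge2$
and all the functions $|z_j(x)|$ coincide. By Lemma \ref{tie}, the points $t_j$
are then poles with a common modulus and a common value $d=D_j(t_j)$. Put
\[
\beta_k(n)=\sum_{j=1}^s\operatorname*{Res}_{t=t_j}
A_j(t)\,(D_j(t)-d)^k\,t^{-n-1}\qquad(k\ge0).
\]
These sums vanish once $k$ reaches the largest order of the poles.

\begin{theorem}\label{resonant}
Assume {\rm(H)} and that all singularities of the branches of $A$ on $\Sigma$
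are poles. Then $\mu_n$ converges if and only if every cluster satisfies
\begin{equation}\label{crit}
\lim_{n\to\infty}\max_k|\beta_k(n)|^{1/n}=1/|t_1| .
\end{equation}
In that case the limit is $\mu$.
\end{theorem}

\begin{theorem}\label{appell}
Let $D(t)=t$, and let $A$ be any function holomorphic and nonzero at the origin.
Let $\Sigma^*$ be the complement of the Mittag-Leffler star of $A$. Then
\begin{equation}\label{Uappell}
U(x)=\max\Bigl\{1+\log|x|,\ \sup_{a\in\Sigma^*,\ |ax|\le1}
\bigl(\Re(ax)-\log|a|\bigr)\Bigr\}.
\end{equation}
The measures $\mu_n$ converge if and only if there is no $x$ with
$U(x)>1+\log|x|$ for which $\sum_np_n(nx)z^n$ has Ostrowski gaps. In that case
the limit is $\mu$.
\end{theorem}

Theorem \ref{appell} is an analogue of the criterion of Carlson, Bourion,
Erd\H{o}s and Fried for the zeros of sections of a power series; see \cite{Fe}.

We recall what we need from potential theory; see \cite[Theorem 4.1.9]{Ho} and
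\cite[Section 3.4]{Ra}. Let $h_n$ be subharmonic in a domain and locally
uniformly bounded above. The upper semicontinuous regularization $h$ of
$\limsup h_n$ is subharmonic or identically $-\infty$. Hartogs' lemma states
that, for $C$ compact and $\varphi$ continuous,
\begin{equation}\label{hartogs}
\limsup_n\max_C(h_n-\varphi)\le\max_C(h-\varphi).
\end{equation}
If $h_n$ converges in $L^1_{\rm loc}$ to a subharmonic function, that function
is $h$, and it equals $\limsup h_n$ almost everywhere.

The leading coefficient of $p_n(nx)$ is $A(0)n^n/n!$, and the $\mu_n$ are
supported in a fixed disc. So if $\mu_n\to\nu$ along a subsequence, then along
that subsequence
\[
u_n\to v=1+\int\log|x-y|\,d\nu(y)\quad\text{in }L^1_{\rm loc}.
\]
We call such a $v$ a \emph{limit function}. The sequence $\mu_n$ converges
exactly when there is only one. Proposition \ref{subh} gives $v\le U$. To prove
that $\mu_n\to\mu$ it is enough to show that every limit function equals $U$
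almost everywhere. We shall also use the following consequence of
\eqref{hartogs}:
\begin{equation}\label{attain}
\begin{gathered}
\text{if $F(x_0,\cdot)$ has radius of convergence $R(x_0)$,}\\
\text{then $v(x_0)=U(x_0)$ for some limit function $v$.}
\end{gathered}
\end{equation}

At a general isolated singularity there is no asymptotic formula, and the next
lemma takes its place. The second half of its proof is an overconvergence
argument in the manner of Ostrowski and Bourion \cite{Bo}; compare also
\cite{Po}.

\begin{lemma}\label{nogap}
Let $f=\sum f_kw^k$ be holomorphic at each point of the closed unit disc except
$w=1$. Suppose that $f$ is singular at $1$ and continues along every path in
$0<|w-1|<\eta$, where $\eta<1$. Let $g$ be holomorphic on the closed unit disc,
with $g(1)=0$ and $g'(1)\ne0$. Then there are no $r,\delta>0$ such that, for
infinitely many $n$,
\begin{equation}\label{small}
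\bigl|[w^n]\,f(w)e^{nyg(w)}\bigr|\le e^{-\delta n}\qquad(|y|\le r).
\end{equation}
\end{lemma}

\begin{proof}
Suppose otherwise, and let $n$ run through large values satisfying
\eqref{small}. We first show that $f$ has Ostrowski gaps. Cauchy's estimates in
$y$ give
\begin{equation}\label{moments}
\bigl|[w^n]\,fg^k\bigr|\le k!\,(nr)^{-k}e^{-\delta n}\le e^{-\delta n}
\qquad(0\le k\le rn).
\end{equation}
Let $\psi$ be the local inverse of $g$ with $\psi(0)=1$. Choose $\sigma>0$ so
that $\psi$ is holomorphic, with $|\psi|\le2$, on the closed disc of radius
$2\sigma$. Choose $R'\in(1,1+\eta)$ so close to $1$ that:
\begin{itemize}
\item $g$ is holomorphic on $|w|\le R'$, and $f$ on this disc slit along
$[1,R']$;
\item $|g(w)|\le\sigma$ and $\psi(g(w))=w$ for $|w-1|\le R'-1$.
\end{itemize}
Choose $M\ge2$ with $M\sigma\geq1$ and $|g|\le M\sigma$ on $|w|\le R'$.

Let $\kappa\in(0,r)$ and $\varepsilon\in(0,1)$ be small. Put
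$k_0=\lfloor\kappa n\rfloor$, and let $0\le j\le\varepsilon n$. Let
$Q(u)=\sum_{k\le k_0}q_ku^k$ be the Taylor polynomial of $\psi(u)^j$. Then
$|q_k|\le2^j(2\sigma)^{-k}$, and therefore
\[
\sum_k|q_k|(M\sigma)^k\le2^jM^{k_0},\qquad
|\psi(u)^j-Q(u)|\le2^{j-k_0}\quad(|u|\le\sigma).
\]
Write
\[
f_{n-j}=[w^n]\,fQ(g)+[w^n]\,f\cdot(w^j-Q(g)).
\]
We bound the first term by \eqref{moments}. For the second we integrate over the
circle $|w|=R'$ together with a fixed loop around the slit on which
$|w|\ge e^{-\varepsilon}$ and $|w-1|\le R'-1$. This gives
\[
|f_{n-j}|\le C_\varepsilon\,2^{\varepsilon n}
\bigl(M^{k_0}e^{-\delta n}+M^{k_0}R'^{-n}+2^{-k_0}e^{\varepsilon n}\bigr).
\]
Fix $\kappa$ with $M^\kappa<\min(e^\delta,R')$. Then fix $\varepsilon$ so small
that all three terms decay exponentially. We obtain \eqref{gaps} with $R=1$.

Next we show that gaps are impossible. Put $\ell=\lceil(1-\varepsilon)n\rceil$
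and $S_n=\sum_{k<\ell}f_kw^k$. The function $f$ is single-valued on the sector
\[
X=\{0<|1-w|<\eta,\ |\arg(1-w)|<3\pi/2\}
\]
of the Riemann surface of $\log(1-w)$. On $X$ consider the subharmonic functions
\[
h_n=\frac1\ell\log\left|\frac{f-S_n}{w^\ell}\right| .
\]
The points of $X$ with $|w|<1$ lie on the principal sheet, where $f$ is the sum
of its series. Let $\rho<1$. For $|w|\le\rho$, estimating the tail of the series
gives $h_n\le o(1)$. For $|w|\ge\rho$, the bound
$|S_n|\le e^{o(n)}\max(1,|w|)^\ell$ gives $h_n\le-\log\rho+o(1)$, locally
uniformly in $X$. So the regularized upper limit $h$ of the $h_n$ satisfies
$h\le0$.

For $\theta<|w|<1$, \eqref{gaps} gives $|f-S_n|\le e^{o(n)}|w|^n$. Hence
$h\le-c_1<0$ on some closed disc in $X$. The map $\xi=(1-w)^{1/3}$ takes $X$
onto a half-disc. The harmonic measure of the image of our disc vanishes on the
diameter, so by reflection it is at least a positive multiple of $\Re\xi$ near
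$\xi=0$. The maximum principle now gives $h\le-c_2\Re\xi$ for small $\xi$, with
$c_2>0$.

On the arc $|1-w|=\tau$, $|\arg(1-w)|\le\pi$, it follows that
\[
h+\log|w|\le-\tfrac12c_2\tau^{1/3}+\tau<0
\]
when $\tau$ is small. By \eqref{hartogs}, $S_n\to f$ uniformly on this arc. The
arc covers the whole circle $|1-w|=\tau$, so the polynomials $S_n$ converge
uniformly inside that circle. Their limit continues $f$ to $w=1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Almost every point is ordinary. By Lemma \ref{tie}, in each disc $N$ of
Proposition \ref{decomp} the numbers $|z_j(x)|$ are distinct for almost every
$x$. So almost every $x_0$ is ordinary with $s=1$. Fix such a point and a limit
function $v$. We show that $v=U$ in a disc $N$ about $x_0$, in which
$U=-\log|z_1(x)|$ is harmonic.

If $z_1$ is a saddle or $t_1$ is of power type, Proposition \ref{asym} gives
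$u_n\to U$ almost everywhere in $N$, and we are done. Otherwise $t_1=a\in\Sigma$
with $D'(a)\ne0$, and $d=d_1$ is constant. If $v\not\equiv U$ in $N$, then $v<U$
throughout $N$ by the maximum principle. By \eqref{hartogs} there are
$r,\delta>0$ such that $u_n\le U-\delta$ on $|x-x_0|\le r$ for infinitely many
$n$. Put
\[
f(w)=F(x_0,z_1w),\qquad g(w)=G(x_0,z_1w)-d .
\]
Since there is no saddle, $G(x_0,\cdot)$ is holomorphic on the closed disc, and
$T_z\neq0$ at $z_1$. By \eqref{F} and (H), $f$ and $g$ satisfy the hypotheses of
Lemma \ref{nogap}. By \eqref{lagrange},
\[
p_n(nx)\,z_1(x)^n=[w^n]\,f(w)e^{n(x-x_0)g(w)} .
\]
So \eqref{small} holds, which is impossible. Thus $v=U$ almost everywhere, and
$\mu_n\to\mu$.

Near any ordinary point, \eqref{max} and Lemma \ref{tie} show that $U$ is
harmonic off finitely many analytic arcs, on which two of the $|z_j|$ are equal.
Along an arc separating a region where $|z_i|$ is least from one where $|z_j|$
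is least, we have $U=-\log|z_i|+\log^+|\zeta|$ with $\zeta=z_i/z_j$. In the
$\zeta$-plane, $\frac1{2\pi}\Delta\log^+|\zeta|$ is normalized arc length on the
unit circle. Together with \eqref{logder}, this gives \eqref{unif}. There is no
atom at a point where $U$ is finite. If $D'$ is rational, Proposition
\ref{boundary}(b) shows that only countably many points fail to be ordinary, and
that $U$ is finite away from $0$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resonant}]
In a disc $N$ belonging to a cluster, $U=\Re(xd)-\log|t_1|$. Evaluating
\eqref{sum} by residues in the variable $t$ gives
\begin{equation}\label{cluster}
p_n(nx)=-e^{nxd}\sum_k\frac{(nx)^k}{k!}\,\beta_k(n)+O(R'^{-n}).
\end{equation}
Almost every point is the center either of such a disc or of a disc with $s=1$.
In a disc of the second kind every limit function equals $U$, as in the previous
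proof.

Suppose that \eqref{crit} holds. The sum in \eqref{cluster} is a polynomial in
$x$ of bounded degree. So its maximum modulus on a fixed disc is at least a
constant times $\max_k|\beta_k(n)|$. This excludes an inequality
$u_n\le U-\delta$ on a disc for infinitely many $n$. As before, every limit
function equals $U$ in $N$. If this is true of all clusters, then
$\mu_n\to\mu$.

Suppose that \eqref{crit} fails for some cluster. The upper limit of the
sequence in \eqref{crit} is at most $1/|t_1|$, so its lower limit is strictly
smaller than $1/|t_1|$. By \eqref{cluster}, some limit function is less than $U$
throughout $N$. On the other hand, $F(x_0,\cdot)$ has poles on $|z|=R(x_0)$. By
\eqref{attain}, another limit function equals $U$ at $x_0$. So $\mu_n$ does not
converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appell}]
For $0<\rho\le R_0(x)=1/(e|x|)$, the function $T(x,\cdot)$ maps $|z|<\rho$
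conformally onto
\[
\{t:\ |xt|<1,\ |te^{-xt}|<\rho\}.
\]
This domain is starlike, because $|te^{-xt}|$ increases strictly along rays
while $|xt|<1$. So $B(x,\cdot)$ is holomorphic in $|z|<\rho$ exactly when the
domain misses $\Sigma^*$. This proves \eqref{Uappell}.

Let $V=\{x:R(x)<R_0(x)\}$, which is the set where $U(x)>1+\log|x|$. Let $S$ be
the interior of Szeg\H{o}'s curve. If $x\notin V$ and $x\neq0$, then $A$ is
holomorphic in $x^{-1}S$. It is then holomorphic on the closure of
$(\lambda x)^{-1}S$ for every $\lambda>1$. By Fubini's theorem in polar
coordinates, $A$ is holomorphic on the closure of $x^{-1}S$ for almost every
$x\notin V$. For such $x$ the only singular point is the simple saddle over
$t=1/x$, and the proofs of Propositions \ref{decomp} and \ref{asym} apply
unchanged. Hence $u_n(x)\to U(x)$ unless $A(1/x)=0$. So every limit function
equals $U$ almost everywhere outside $V$.

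Now let $x_0\in V$, and write $R=R(x_0)$ and $f_k=p_k(kx_0)$. Since
$B=(1-x_0T)F$, the series $F(x_0,z)=\sum f_kz^k$ has radius of convergence
exactly $R$. We claim that it has Ostrowski gaps if and only if
$v(x_0)<U(x_0)$ for some limit function $v$.

Suppose that $v(x_0)<U(x_0)$. By upper semicontinuity and \eqref{hartogs}, there
are $r,\delta>0$ such that, for infinitely many $n$,
\[
|p_n(y)|\le R^{-n}e^{-\delta n}\qquad(|y-nx_0|\le2rn).
\]
Let $j\le\varepsilon n$, where $\varepsilon\max(1,|x_0|)\le r$ and
$\varepsilon<1$. Since $p_n^{(j)}=p_{n-j}$, Cauchy's estimate at the point
$(n-j)x_0$ gives
\[
|f_{n-j}|\le j!\,(rn)^{-j}R^{-n}e^{-\delta n}\le R^{-n}e^{-\delta n}.
\]
For small $\varepsilon$ this yields \eqref{gaps}.

Conversely, assume \eqref{gaps}. Take $R'$ between $R$ and $R_0(x_0)$, and let
$M$ bound $|G(x_0,w)|$ on $|w|\le R'$. By \eqref{lagrange}, for the values of
$n$ in \eqref{gaps},
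\begin{align*}
|p_n(nx)|&\le e^{Mn|x-x_0|}\sum_{j=0}^n|f_{n-j}|\,R'^{-j}\\
&\le R^{-n}e^{Mn|x-x_0|+o(n)}\bigl(\theta^n+(R/R')^{\varepsilon n}\bigr).
\end{align*}
Any limit function along these $n$ has $v(x_0)<U(x_0)$. This proves the claim.

If there are no gaps for any $x_0\in V$, then every limit function equals $U$ on
$V$, and hence almost everywhere. So $\mu_n\to\mu$. If there are gaps for some
$x_0\in V$, the claim and \eqref{attain} give two different limit functions.
\end{proof}

\section{Examples and Counterexamples}\label{examples}

\emph{Euler polynomials of any order.} Take $D(t)=t$ and
$A(t)=(2/(e^t+1))^m$, where $m$ is any complex number other than
$0,-1,-2,\dots$. By monotonicity along rays, only $a=\pm\pi i$ matter in
\eqref{Uappell}. Thus
\[
U(x)=\max\{1+\log|x|,\ \pi|\Im x|-\log\pi\}\qquad(|x|\le1/\pi),
\]
and $U(x)=1+\log|x|$ elsewhere. The set $Z$ is empty. The attractor consists of
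the interval $[-\frac1{\pi e},\frac1{\pi e}]$, the arc
\[
|\pi ixe^{1-\pi ix}|=1,\qquad |x|\le1/\pi,\qquad \Im x\le0,
\]
and its complex conjugate. By \eqref{unif}, $d\mu=dx$ on the interval, and on
the lower arc the zeros are uniformly distributed in the variable
$\zeta=\pi ixe^{1-\pi ix}$. The case $m=1$ is the theorem of \cite{GB}.

\medskip
\emph{Resonance can destroy the limit.} Take $A(t)=1/(1-t^2)$ and $D(t)=t-t^3$.
For small $x\neq0$ the poles $\pm1$ form a cluster, and all $\beta_k(n)$ vanish
for odd $n$. By Theorem \ref{resonant}, $\mu_n$ does not converge.

\medskip
\emph{Some hypothesis on $A$ is needed.} Take $D(t)=t$ and
$A(t)=1+\sum_{k\ge1}t^{k!}$. Then $F(0,\cdot)=A$ has Ostrowski gaps. By Theorem
\ref{appell}, $\mu_n$ does not converge.

\medskip
\emph{An algebraic $D$ is not enough, even for binomial type.} Take $A=1$ and
$D(t)=t\sqrt{1+t^2/4}-t^2/2$, which is the inverse of $s(1-s)^{-1/2}$. Lagrange
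inversion gives
\[
p_n(nx)=x\,[s^{n-1}]\,e^{nxs}(1-s)^{n/2}.
\]
For even $n$ there is a zero of order $n/2$ at the origin. So every limit
function along even $n$ has $v(0)=-\infty$. For odd $n$, the value of
$p_n(nx)/x$ at $0$ has modulus $|\binom{n/2}{n-1}|=2^{-n+o(n)}$. Applying
\eqref{hartogs} to $\frac1n\log|p_n(nx)/x|$ gives $v(0)\ge-\log2$ for every
limit function along odd $n$. So $\mu_n$ does not converge. This is the
sensitivity to integer parameters known for Laguerre polynomials from
\cite{KM}.

\medskip
\emph{Theorem \ref{attractor} fails at essential singularities.} Take $D(t)=t$
and $A(t)=\sum_nf(n)t^n$, where $f(\nu)=\prod_{k\ge1}(1-\nu/2^k)$. Since $f$ is
entire of exponential type zero, Wigert's theorem \cite{Bi} says that $A$ is
holomorphic on the sphere except at $1$ and vanishes at infinity. So $1$ is a
singular point. Theorem \ref{density} applies. Near the origin $U=\Re x$, and
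there is no saddle, so $0$ lies neither in $\supp\mu$ nor in a component of
type (b). Yet $p_n(0)=f(n)=0$ whenever $n=2^k$ with $k\ge1$.

\medskip
We have not determined the attractor when $A$ has singularities that are not of
power type, nor whether the condition $D'(a)\ne0$ in Theorem \ref{density} can
be weakened. For transcendental $D'$, we have not decided whether $\mu$ can give
mass to the nonzero points that are not tame.

\end{document}
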